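\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cL}{\mathcal{L}}

\title{Splices, satellite knots, and $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed, oriented 3-manifold $Y$ admits an irreducible representation $\pi_1(Y)\to\SU(2)$ whenever it contains a separating incompressible torus $T$ for which $H_1(T;\Z)\to H_1(Y;\Z)$ is zero. Nothing is assumed about the group $H_1(Y;\Z)$. It follows that satellite knots of winding number zero have no nontrivial $\SU(2)$-abelian surgeries, as predicted by a conjecture of Zhang. It also follows that the $n$-fold cyclic branched cover of a prime satellite knot has an irreducible $\SU(2)$ representation if some prime factor of $n$ does not divide the winding number.
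\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed 3-manifold is called \emph{$\SU(2)$-abelian} if every homomorphism from its fundamental group to $\SU(2)$ has abelian image, or equivalently if none is irreducible. Such manifolds are expected to be rare: Zhang \cite[Conjecture~4]{zhang} conjectured that an $\SU(2)$-abelian rational homology sphere must be an L-space. One of the main pieces of evidence concerns incompressible tori. Zentner \cite{zentner} found irreducible representations for splices of nontrivial knots in $S^3$, and Lidman, Pinz\'on-Caicedo, and Zentner extended this as follows (see also \cite{bs-splicing}).

\begin{theorem}[\cite{lpcz}]\label{thm:lpcz}
An integer homology 3-sphere containing an incompressible torus is not $\SU(2)$-abelian.
\end{theorem}

The hypothesis on homology cannot simply be deleted, since Motegi \cite{motegi} glued pairs of torus knot exteriors to produce toroidal, $\SU(2)$-abelian rational homology spheres. What is special about a torus in a homology sphere is that it exhibits the manifold as a \emph{splice}: each side is the exterior of a nullhomologous knot, and the meridian of each knot is glued to the longitude of the other. This raises the question of whether splices of nullhomologous knots in \emph{arbitrary} 3-manifolds always have irreducible representations.

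Ghosh, Sivek, and Zentner \cite{gsz} gave a positive answer for knots in manifolds with 2-torsion first homology, and in some further cases, such as the splice of a knot in $S^3$ with a knot in a lens space \cite[Proposition~9.8]{gsz}. These arguments rely on the nonvanishing of the instanton homology of both zero-surgeries. That group vanishes when the zero-surgery contains a non-separating sphere, and the surgery triangle arguments that exclude this in \cite{lpcz,gsz} restrict the homology of the ambient manifold.

Our main result answers the question in general. A separating torus $T\subset Y$ exhibits $Y$ as a splice exactly when it is trivial in first homology (Lemma~\ref{lem:splice}), so the answer can be stated as follows.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed, connected, oriented 3-manifold, and let $T\subset Y$ be a separating incompressible torus. If the map $H_1(T;\Z)\to H_1(Y;\Z)$ is zero, then there is an irreducible representation $\pi_1(Y)\to\SU(2)$.
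\end{theorem}

We apply this to two problems about satellite knots. We write $P(C)$ for the satellite with pattern $P\subset S^1\times D^2$ and companion $C\subset S^3$. It is understood that $C$ is nontrivial, and that $P$ is neither contained in a ball nor isotopic to the core.

The first problem is about Dehn surgery. L-space knots are fibered, and fibered satellites have nonzero winding number. Zhang's conjecture therefore predicts the following, which we confirm.

\begin{theorem}\label{thm:surgery}
Let $K\subset S^3$ be a satellite knot with winding number zero. Then for every $r\in\Q$ there is an irreducible representation $\pi_1(S^3_r(K))\to\SU(2)$.
\end{theorem}

For $|r|\leq2$ this follows from a theorem of Kronheimer and Mrowka \cite{km-dehn}. Work of Baldwin and Sivek \cite{bs-stein,bs-lspace} covers the slopes $r=p/q$ such that $\Delta_K(\zeta^2)\neq0$ for all $p$th roots of unity $\zeta$. At the remaining slopes some reducible flat connection is degenerate, and instanton homology does not directly produce representations. A hypothesis of the same kind appears in Bascap\`e's recent work on composite knots \cite{bascape}. Such slopes do occur in Theorem~\ref{thm:surgery}, because a satellite of winding number zero can have any Alexander polynomial.

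The second problem is about the cyclic branched covers $\Sigma_n(K)$. Gordon and Lidman \cite{gordon-lidman} conjectured, among other things, that these are never L-spaces when $K$ is a prime satellite knot, and Boyer, Gordon, and Hu \cite{bgh} proved this. We obtain the corresponding statement about representations in the following cases, where $U$ denotes the unknot.

\begin{theorem}\label{thm:covers}
Let $K=P(C)$ be a prime satellite knot with winding number $w$, and let $n\geq2$. Suppose either that some prime factor of $n$ does not divide $w$, or that $\Delta_{P(U)}(t)=1$. Then there is an irreducible representation $\pi_1(\Sigma_n(K))\to\SU(2)$.
\end{theorem}

In particular, the conclusion holds for all $n\geq2$ if $w=\pm1$ or if $P(U)$ is unknotted. It holds for all but finitely many primes $n$ whenever $w\neq0$.

\begin{remark}
We do not prove Zhang's conjecture in general. In particular we say nothing about surgeries on satellites of nonzero winding number, or about the branched covers that Theorem~\ref{thm:covers} leaves out.
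\end{remark}

\subsection{Strategy}

Write $Y=M_1\cup_T M_2$. The representations of each $\pi_1(M_j)$ restrict to a subset of the \emph{pillowcase}, the $\SU(2)$ character variety of $T$, and we want these two subsets to meet at a point coming from irreducible representations.

\subsubsection*{Symmetric curves}

The key idea comes from the work of Ghosh, Sivek, and Zentner on homology lens spaces \cite[\S5.4]{gsz-lens}, which builds on \cite[\S4]{sz-pillowcase}. Assuming that the two subsets do not meet, they use characters of $M_2$ to draw a closed curve that misses the irreducible characters of $M_1$. They make this curve invariant under an involution of the pillowcase. The symmetry forces it to bisect the area, so that a holonomy perturbation can straighten it, and this contradicts a lower bound on the instanton knot homology associated to $M_1$.

We change this in two ways. First, we take the curve to be parallel to the line of abelian characters of $M_1$, rather than transverse to it. There are then no abelian generators to count, so degenerate reducibles cause no difficulty. The only input we need from Floer homology is its nonvanishing for the union of $M_1$ with a product of a punctured torus and a circle. Unlike the zero-surgery, this manifold is always irreducible.

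Second, we use a different involution, the one that negates the holonomy around the longitude of $M_1$. This need not preserve the characters of $M_1$, so we have to enlarge them by their image under it. The outcome is Theorem~\ref{thm:blocking}, which says that the enlarged set blocks every path across a certain square.

\subsubsection*{Crossing a square}

In a splice the longitude of $M_1$ is the meridian of $M_2$, so our involution \emph{does} preserve the characters of $M_2$, and vice versa. Hence an intersection between the enlarged sets yields an intersection between the original ones. One enlarged set crosses the square vertically and the other blocks all vertical paths, so they intersect. It then remains to deal with the corners of the square, where the holonomy on $T$ is central.

\subsection{Organization}

In \S\ref{sec:pillowcase} we fix notation and study the pillowcase near its corners. In \S\ref{sec:symmetric} we use instanton homology to prove Theorem~\ref{thm:blocking}. We deduce Theorem~\ref{thm:main} in \S\ref{sec:splices}, and Theorems~\ref{thm:surgery} and \ref{thm:covers} in \S\ref{sec:satellites}.

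\section{The pillowcase}\label{sec:pillowcase}

We identify $\SU(2)$ with the unit quaternions. Throughout this section and the next, $M$ is a compact, connected, oriented 3-manifold with torus boundary, and $(\mu,\lambda)$ is a basis of $\pi_1(\partial M)$. We write $M(\mu)$ for the Dehn filling of $M$ along $\mu$.

Commuting elements of $\SU(2)$ can be simultaneously conjugated into the circle $\{e^{i\theta}\}$. Thus the boundary values of all representations are recorded by the set
\[
B(M)=\bigl\{(\alpha,\beta)\in\R^2 \bigm| \rho(\mu)=e^{i\alpha}\text{ and }\rho(\lambda)=e^{i\beta}\text{ for some }\rho\colon\pi_1(M)\to\SU(2)\bigr\}.
\]
This set is closed, because $\Hom(\pi_1(M),\SU(2))$ is compact. It is invariant under translation by $2\pi\Z^2$ and under $z\mapsto-z$. The quotient of $\R^2$ by these symmetries is the pillowcase, but it will be more convenient to work in the plane.

\begin{lemma}\label{lem:abelian}
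Suppose that $\lambda$ is nullhomologous in $M$.
\begin{enumerate}
\item Every abelian representation of $\pi_1(M)$ sends $\lambda$ to $1$.
\item Every representation $\pi_1(\partial M)\to\SU(2)$ that sends $\lambda$ to $1$ extends to $\pi_1(M)$. In particular $\R\times\{0\}\subset B(M)$.
\item There is a character $\chi\colon\pi_1(M)\to\{\pm1\}$ with $\chi(\mu)=-1$ and $\chi(\lambda)=1$. In particular $B(M)$ is invariant under translation by $(\pi,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear. The intersection number with a relative 2-cycle bounded by $\lambda$ defines, after a choice of sign, a homomorphism $\varphi\colon\pi_1(M)\to\Z$ with $\varphi(\mu)=1$ and $\varphi(\lambda)=0$. For each $A\in\SU(2)$ the representation
\begin{equation}\label{eq:abelian}
g\longmapsto A^{\varphi(g)}
\end{equation}
sends $(\mu,\lambda)$ to $(A,1)$, which proves the second claim. Taking $A=-1$ gives $\chi$, and replacing a representation $\rho$ with $\chi\rho$ adds $\pi$ to $\alpha$.
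\end{proof}

The next lemma is a variant of arguments in \cite[\S3]{km-dehn} and \cite[Lemma~3.2]{gsz}.

\begin{lemma}\label{lem:corners}
Suppose that $\lambda$ is nullhomologous in $M$ and that $M(\mu)$ is $\SU(2)$-abelian.
\begin{enumerate}
\item If $(\alpha,\beta)\in B(M)$ and $\alpha\in\pi\Z$, then $\beta\in2\pi\Z$.
\item Suppose in addition that every representation $\pi_1(M)\to\SU(2)$ that is trivial on $\pi_1(\partial M)$ has image in $\{\pm1\}$. Then there is an $\epsilon\in(0,\frac\pi2)$ such that $\beta\in2\pi\Z$ whenever $(\alpha,\beta)\in B(M)$ and $\operatorname{dist}(\alpha,\pi\Z)\leq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, take a representation $\rho$ with $\rho(\mu)=\pm1$. After multiplying by $\chi$ if needed we have $\rho(\mu)=1$. Then $\rho$ factors through $\pi_1(M(\mu))$, so it is abelian and $\rho(\lambda)=1$.

Suppose that the second claim fails. Using $\chi$ again, we find representations $\rho_m$ with $\rho_m(\lambda)\neq1$ and $\rho_m(\mu)\to1$. Each of these is non-abelian. After passing to a subsequence they converge to some $\rho$ with $\rho(\mu)=1$. Then $\rho(\lambda)=1$ by the first claim, so $\rho$ has image in $\{\pm1\}$ by hypothesis. The pointwise products $\rho\rho_m$ are therefore non-abelian representations converging to the trivial one.

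Now $b_1(M)=1$. Indeed, otherwise there would be a surjection $\pi_1(M)\to\Z$ killing both $\mu$ and $\lambda$, and composing it with $1\mapsto i$ would violate the hypothesis. The Zariski tangent space of $\Hom(\pi_1(M),\SU(2))$ at the trivial representation is thus $H^1(M;\R)\otimes\mathfrak{su}(2)\cong\R^3$. By the implicit function theorem, a neighborhood of the trivial representation lies in a 3-dimensional manifold. The abelian representations \eqref{eq:abelian} already form a 3-dimensional manifold through this point, so by invariance of domain they fill out a neighborhood of it. This is a contradiction.
\end{proof}

\section{Symmetric curves and instanton homology}\label{sec:symmetric}

Consider the square $S=[0,\pi]^2$ and its compact subset
\[
D(M)=\Bigl(B(M)\cup\bigl(B(M)+(0,\pi)\bigr)\Bigr)\cap S.
\]
The goal of this section is the following theorem, which makes no assumptions about the homology of $M$ or about its Dehn fillings.

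\begin{theorem}\label{thm:blocking}
Suppose that $M$ is irreducible and has incompressible boundary. Then every path in $[0,\pi]\times(0,\pi)$ from $(0,\frac\pi2)$ to $(\pi,\frac\pi2)$ meets $D(M)$.
\end{theorem}

\subsection{Holonomy perturbations}

Let $J(k_1,k_2)=(-k_2,k_1)$. A \emph{shear} is a map $\R^2\to\R^2$ of the form
\begin{equation}\label{eq:shear}
z\longmapsto z+g(k\cdot z)\,Jk,
\end{equation}
where $k\in\Z^2$ is primitive and $g\colon\R\to\R$ is smooth, odd, and $2\pi$-periodic. Holonomy perturbations realize compositions of shears, as in \cite{zentner}. We will combine this with the following nonvanishing theorem.

\begin{theorem}[{\cite[Theorem~7.21]{km-excision}}]\label{thm:km}
Let $Z$ be a closed, oriented, irreducible 3-manifold. Let $v\to Z$ be a Hermitian line bundle such that $c_1(v)$ evaluates to $1$ on some closed, oriented, embedded surface. Then the instanton homology $I^v_*(Z)$ is nonzero.
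\end{theorem}

We write
\[
\cL=\{(\alpha,\beta)\in\R^2\mid\beta\in\tfrac\pi2+\pi\Z\}
\]
for the locus where the holonomy around $\lambda$ is traceless.

\begin{proposition}\label{prop:shears}
Suppose that $M$ is irreducible and has incompressible boundary. If $\Psi$ is a finite composition of shears, then $\Psi(B(M))\cap\cL\neq\emptyset$.
\end{proposition}

\begin{proof}
Write $\Psi=\Psi_m\circ\dots\circ\Psi_1$ with each $\Psi_j$ a shear. Let $F$ be a torus with an open disk removed, and form
\[
Z=M\cup\bigl(\partial M\times[0,m]\bigr)\cup(F\times S^1),
\]
gluing the circle fiber $h$ of $F\times S^1$ to $\lambda$ and $\partial F$ to $\mu^{\pm1}$. This is the closure used in \cite[\S7]{km-excision} to define instanton knot homology, with $\lambda$ in place of the meridian. Both $M$ and $F\times S^1$ are irreducible with incompressible boundary, so $Z$ is irreducible.

Choose simple closed curves $a,b\subset F$ that meet transversely in one point. Let $c_1(v)$ be Poincar\'e dual to $a\times\{\pt\}$, and trivialize $v$ away from this curve. Then $c_1(v)$ evaluates to $1$ on the suitably oriented torus $b\times S^1$. Theorem~\ref{thm:km} gives $I^v_*(Z)\neq0$.

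It follows that every holonomy perturbation of the Chern--Simons functional on this bundle has a critical point. Indeed, a perturbation without critical points is vacuously regular, and it would compute $I^v_*(Z)$ from the zero complex. (See \cite[\S5.5--5.6]{donaldson} for the independence of $I^v_*$ from the perturbation.)

We now choose the perturbation. Suppose that $\Psi_j$ is given by $k$ and $g$ as in \eqref{eq:shear}, and take $k'\in\Z^2$ with $k'\cdot Jk=1$. The vectors $k$ and $k'$ determine a basis $\gamma=\mu^{k_1}\lambda^{k_2}$, $\gamma'=\mu^{k'_1}\lambda^{k'_2}$ of $\pi_1(\partial M)$. Let $N_j$ be a tubular neighborhood of $\gamma\times\{j-\frac12\}$ in the layer $\partial M\times[j-1,j]$, with the surface framing. The complement of $N_j$ in this layer is the product of a pair of pants with the circle $\gamma$. In its fundamental group $\gamma$ is central, and
\[
\gamma'_{j}=\gamma'_{j-1}\,\nu,
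\]
where $\gamma'_{j-1}$ and $\gamma'_j$ are the copies of $\gamma'$ at the two ends of the layer and $\nu$ is a suitably oriented meridian of $N_j$.

By Floer's computation \cite[Lemma~5]{braam-donaldson}, as presented in \cite[\S2]{km-dehn}, there is a holonomy perturbation supported in $N_j$ with the following property. Its critical points are flat outside $N_j$, and their holonomies around $\gamma$ and $\nu$ are simultaneously conjugate to $e^{i\theta}$ and $e^{ig(\theta)}$ for some $\theta$. We take the sum of these perturbations over all $j$. This sum has a critical point, which determines an $\SU(2)$ representation $\rho$ of the fundamental group of the complement of $\bigcup_jN_j$ and $a\times\{\pt\}$. It sends the meridian of $a\times\{\pt\}$ to $-1$.

Conjugate $\rho$ so that its restriction to $\partial M\times\{0\}$ has coordinates $z_0\in B(M)$. Suppose inductively that it has coordinates $z_{j-1}$ on $\partial M\times\{j-1\}$, so that $\rho(\gamma)=e^{i\theta}$ with $\theta=k\cdot z_{j-1}$. Since $g$ is odd and vanishes on $\pi\Z$, we have $\rho(\nu)=e^{ig(\theta)}$. Crossing the layer therefore leaves $k\cdot z$ unchanged and adds $g(\theta)$ to $k'\cdot z$. This says that $\rho$ has coordinates $z_j=\Psi_j(z_{j-1})$ on $\partial M\times\{j\}$. In particular $z_m=\Psi(z_0)$.

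Finally, the torus $b\times S^1$ meets $a\times\{\pt\}$ in a single point, so the holonomies around its two generators have commutator $-1$. The holonomy around its circle fiber is thus conjugate to its own negative, and hence traceless. Since $F\setminus a$ is connected, this fiber is freely homotopic to $h=\lambda$ in the complement of $a\times\{\pt\}$. We conclude that $\Psi(z_0)\in\cL$.
\end{proof}

\subsection{Straightening symmetric curves}

We call a smooth, time-dependent function $H_t\colon\R^2\to\R$ \emph{admissible} if each $H_t$ is even and $2\pi\Z^2$-periodic. Its Hamiltonian vector field $X_t$ is defined by $\det(X_t,\cdot)=dH_t$. We will use Zentner's approximation theorem in the following form.

\begin{theorem}[{\cite[\S3]{zentner}}]\label{thm:approx}
The time-one map of the Hamiltonian flow of an admissible function is a uniform limit of finite compositions of shears.
\end{theorem}

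The reason for this is that $H_t$ has a Fourier expansion in the functions $\cos(nk\cdot z)$ with $k$ primitive, each of which generates a flow through shears.

Let $G$ be the group generated by $z\mapsto-z$ and by the translations by $(2\pi,0)$ and $(0,\pi)$. The following lemma is the step where symmetry takes the place of a condition on areas; compare \cite[\S5.4]{gsz-lens}.

\begin{lemma}\label{lem:straighten}
Let $\delta\colon[0,\pi]\to S$ be a smoothly embedded arc, with interior in the open square, such that $\delta(s)=(s,\frac\pi2)$ for $s$ near $0$ and $\pi$. Then there is an admissible function whose time-one map $\Phi$ satisfies $\Phi(\cL)=G\cdot\delta$.
\end{lemma}

\begin{proof}
Since $S$ is a disk, there is a smooth isotopy $\delta_t$ through arcs of the same kind from $\delta_0(s)=(s,\frac\pi2)$ to $\delta_1=\delta$. We extend each $\delta_t$ to a smooth embedding of $\R$ in the strip $0<\beta<\pi$ by the rules
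\[
\delta_t(-s)=(0,\pi)-\delta_t(s),\qquad\delta_t(s+2\pi)=\delta_t(s)+(2\pi,0).
\]
It descends to an embedded circle $c_t$ in the torus $T'=\R^2/(2\pi\Z\times\pi\Z)$, with $c_t(-s)=-c_t(s)$. The preimages of $c_0$ and $c_1$ in the plane are $\cL$ and $G\cdot\delta$ respectively.

As functions of $s$, the vector $\partial_t\delta_t$ is odd and the vector $\partial_s\delta_t$ is even, and both are $2\pi$-periodic. Therefore
\[
h_t(s)=\int_0^s\det\bigl(\partial_t\delta_t(u),\partial_u\delta_t(u)\bigr)\,du
\]
is even and $2\pi$-periodic. Choose a smooth family of functions $H_t\colon T'\to\R$ with $H_t(c_t(s))=h_t(s)$. Averaging $H_t(z)$ with $H_t(-z)$ does not affect this condition, so we may take $H_t$ to be even. Its pullback to $\R^2$ is then admissible.

Along $c_t$ we have
\[
\det(X_t,\partial_sc_t)=h_t'(s)=\det(\partial_tc_t,\partial_sc_t),
\]
so $X_t-\partial_tc_t$ is tangent to $c_t$. The flow of $X_t$ thus carries the circle $c_0$ onto the circle $c_t$ for every $t$, and the lemma follows.
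\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
Suppose that some path misses $D(M)$. Since $D(M)$ is closed, we can replace this path by an arc $\delta$ as in Lemma~\ref{lem:straighten} that also misses $D(M)$. The set $B(M)\cup(B(M)+(0,\pi))$ is $G$-invariant, so it is disjoint from all of $G\cdot\delta$. Taking $\Phi$ from the lemma, we get
\[
\Phi^{-1}(B(M))\cap\cL=\emptyset.
\]
These two sets are closed and $2\pi\Z^2$-periodic, so they are a positive distance apart. The map $\Phi^{-1}$ is also the time-one map of an admissible function. Theorem~\ref{thm:approx} therefore provides a finite composition of shears $\Psi$ with $\Psi(B(M))\cap\cL=\emptyset$, contradicting Proposition~\ref{prop:shears}.
\end{proof}

\begin{corollary}\label{cor:crossing}
Suppose that $M$ is irreducible and has incompressible boundary, that $\lambda$ is nullhomologous in $M$, and that $M(\mu)$ is $\SU(2)$-abelian. Then
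\begin{enumerate}
\item $D(M)$ contains the sides $\{\beta=0\}$ and $\{\beta=\pi\}$ of $S$;
\item $D(M)$ meets the sides $\{\alpha=0\}$ and $\{\alpha=\pi\}$ only at their endpoints;
\item and the sides $\{\beta=0\}$ and $\{\beta=\pi\}$ lie in the same connected component of $D(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two claims follow from Lemmas~\ref{lem:abelian} and \ref{lem:corners}(1). Suppose that the third fails. Since $D(M)$ is compact, it is then the union of disjoint compact sets $D'$ and $D''$ containing the sides $\{\beta=0\}$ and $\{\beta=\pi\}$ respectively.

Choose a smooth function $f\colon\R^2\to\R$ that equals $0$ on $D'$ and $1$ on $D''$. Let $c\in(0,1)$ be a regular value of $f$ and of its restrictions to the lines $\alpha=0$ and $\alpha=\pi$. Then $f^{-1}(c)\cap S$ is a compact 1-manifold disjoint from $D(M)$, whose boundary lies in the interiors of the two vertical sides. It has an odd number of boundary points on the side $\{\alpha=0\}$, so one of its components is an arc from this side to the opposite one. By the second claim we can extend this arc along the vertical sides to a path from $(0,\frac\pi2)$ to $(\pi,\frac\pi2)$ that misses $D(M)$. This contradicts Theorem~\ref{thm:blocking}.
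\end{proof}

\section{Representations of splices}\label{sec:splices}

We first translate the hypothesis of Theorem~\ref{thm:main} into a statement about curves on $T$.

\begin{lemma}\label{lem:splice}
Let $Y=M_1\cup_TM_2$ be a closed, oriented 3-manifold split along a torus. Then $H_1(T;\Z)\to H_1(Y;\Z)$ is zero if and only if $H_1(T;\Z)$ has a basis $\lambda_1,\lambda_2$ such that each $\lambda_j$ is nullhomologous in $M_j$.
\end{lemma}

\begin{proof}
If such a basis exists then the map is clearly zero. Conversely, suppose that the map is zero, and let $i_j\colon H_1(T)\to H_1(M_j)$ be induced by inclusion. For any $z\in H_1(T)$ the element $(i_1z,0)$ maps to zero in $H_1(Y)$. By the Mayer--Vietoris sequence it equals $(i_1z',-i_2z')$ for some $z'\in H_1(T)$, and then
\[
z=(z-z')+z'\in\ker i_1+\ker i_2.
\]
Each kernel is infinite cyclic by the ``half lives, half dies'' theorem. Since their generators together generate $H_1(T)\cong\Z^2$, they form a basis.
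\end{proof}

Most of the proof takes place under the following hypotheses.

\begin{setup}\label{setup}
Let $Y=M_1\cup_TM_2$, where each $M_j$ is irreducible with incompressible boundary $T$. Let $\lambda_1,\lambda_2$ be a basis of $\pi_1(T)$ with each $\lambda_j$ nullhomologous in $M_j$. Assume that $M_1(\lambda_2)$ and $M_2(\lambda_1)$ are both $\SU(2)$-abelian.

We use coordinates $(x,y)$ on $\R^2$ in which $\rho(\lambda_1)=e^{ix}$ and $\rho(\lambda_2)=e^{iy}$. We apply the preceding sections to $M_1$ with $(\mu,\lambda)=(\lambda_2,\lambda_1)$, so that $(\alpha,\beta)=(y,x)$, and to $M_2$ with $(\mu,\lambda)=(\lambda_1,\lambda_2)$, so that $(\alpha,\beta)=(x,y)$. Let $B_j$ and $D_j$ denote the sets $B(M_j)$ and $D(M_j)$, written in the coordinates $(x,y)$.
\end{setup}

The next lemma explains why nothing was lost in passing from $B_j$ to $D_j$.

\begin{lemma}\label{lem:lift}
In Setup~\ref{setup}, suppose that $D_1\cap D_2$ contains a point in the interior of $S$. Then $\pi_1(Y)$ has infinitely many conjugacy classes of irreducible $\SU(2)$ representations.
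\end{lemma}

\begin{proof}
Let $(x,y)$ be such a point. By the definition of the $D_j$ there are $e_1,e_2\in\{0,1\}$ with
\[
(x+e_1\pi,\,y)\in B_1,\qquad(x,\,y+e_2\pi)\in B_2.
\]
By Lemma~\ref{lem:abelian}(3), the set $B_1$ is invariant under translation by $(0,\pi)$, and $B_2$ is invariant under translation by $(\pi,0)$. Hence
\[
(x+e_1\pi,\,y+e_2\pi)\in B_1\cap B_2.
\]
This gives representations $\rho_j\colon\pi_1(M_j)\to\SU(2)$ that agree on $\pi_1(T)$, where they take values in the circle $\{e^{i\theta}\}$. Since $x,y\notin\pi\Z$, we have $\rho_j(\lambda_j)\neq1$ for each $j$. Both $\rho_j$ are therefore irreducible, by Lemma~\ref{lem:abelian}(1).

For each $t\in[0,\pi)$, the representations $\rho_1$ and $e^{it}\rho_2e^{-it}$ glue to an irreducible representation of $\pi_1(Y)$. An element conjugating one of these to another centralizes the image of $\rho_1$, so it is $\pm1$. The centralizer of the image of $\rho_2$ is also $\{\pm1\}$, so distinct values of $t$ give non-conjugate representations.
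\end{proof}

\begin{proposition}\label{prop:splice}
In Setup~\ref{setup}, the group $\pi_1(Y)$ has infinitely many conjugacy classes of irreducible $\SU(2)$ representations.
\end{proposition}

\begin{proof}
Suppose first that for both $j=1$ and $j=2$ there is a representation $\rho_j$ of $\pi_1(M_j)$ that is trivial on $\pi_1(T)$ but has some value $A_j\neq\pm1$. We then argue as for connected sums in \cite{gsz}. For every $u\in\SU(2)$, the representations $\rho_1$ and $u\rho_2u^{-1}$ glue to a representation of $\pi_1(Y)$. The trace of $A_1uA_2u^{-1}$ takes all values in a nondegenerate interval as $u$ varies. At the interior values of this interval the elements $A_1$ and $uA_2u^{-1}$ do not commute, so we obtain infinitely many irreducible conjugacy classes.

The roles of $M_1$ and $M_2$ are symmetric, so we may now assume that $M_2$ has no such representation. Lemma~\ref{lem:corners}(2) then gives an $\epsilon\in(0,\frac\pi2)$ such that each point of $D_2$ with $x\leq\epsilon$ or $x\geq\pi-\epsilon$ lies on one of the sides $\{y=0\}$ and $\{y=\pi\}$. These sides are contained in $D_2$. It follows that the retraction
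\[
(x,y)\longmapsto\bigl(\min\{\max\{x,\epsilon\},\pi-\epsilon\},\,y\bigr)
\]
maps $D_2$ into itself. Applying it to the component provided by Corollary~\ref{cor:crossing}(3), we obtain a connected set
\[
\Gamma\subset D_2\cap\bigl([\epsilon,\pi-\epsilon]\times[0,\pi]\bigr)
\]
that contains both $(\frac\pi2,0)$ and $(\frac\pi2,\pi)$.

We claim that $\Gamma$ meets $D_1$. If not, then the points $(\frac\pi2,0)$ and $(\frac\pi2,\pi)$ lie in the same connected component of
\[
\bigl((0,\pi)\times[0,\pi]\bigr)\setminus D_1.
\]
This set is open in $S$, so the two points are joined by a path inside it. That contradicts Theorem~\ref{thm:blocking} for $M_1$, whose coordinates are $(\alpha,\beta)=(y,x)$.

A point $(x,y)\in\Gamma\cap D_1$ satisfies $0<x<\pi$. It also satisfies $0<y<\pi$, by Corollary~\ref{cor:crossing}(2) for $M_1$. Lemma~\ref{lem:lift} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
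Write $Y=M_1\cup_TM_2$, and take $\lambda_1,\lambda_2$ from Lemma~\ref{lem:splice}. By the prime decomposition theorem we have $M_j=M_j'\#W_j$, where $W_j$ is closed and $M'_j$ is irreducible with boundary $T$. The torus $T$ is incompressible in $M'_j$, and $\lambda_j$ is nullhomologous there. Since $\pi_1(Y)$ surjects onto $\pi_1(M_1'\cup_TM_2')$, we may assume that each $M_j$ is irreducible.

Suppose that $M_1(\lambda_2)$ is not $\SU(2)$-abelian. Then $\pi_1(M_1)$ has an irreducible representation that sends $\lambda_2$ to $1$. Its restriction to $\pi_1(T)$ extends over $\pi_1(M_2)$ by Lemma~\ref{lem:abelian}(2), which gives an irreducible representation of $\pi_1(Y)$. The same argument applies if $M_2(\lambda_1)$ is not $\SU(2)$-abelian. In the remaining case we are in Setup~\ref{setup}, and Proposition~\ref{prop:splice} applies.
\end{proof}

\section{Satellite knots}\label{sec:satellites}

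Let $K=P(C)$ have winding number $w$. We write $S^3=E_C\cup V$, where $E_C$ is the exterior of $C$ and $V$ is the solid torus containing $P$. Let $\mu_C$ and $\lambda_C$ be the meridian and longitude of $C$. Then $\lambda_C$ bounds a Seifert surface in $E_C$, while $\mu_C$ bounds a meridian disk of $V$ that meets $P$ with algebraic intersection number $\pm w$.

\subsection{Dehn surgery}

To see that the companion torus stays incompressible after surgery, we use the following result of Gabai and Scharlemann.

\begin{theorem}[{\cite[Theorem~1.1]{gabai}, \cite{scharlemann}}]\label{thm:gs}
Let $P$ be a knot in a solid torus $V$ that is not contained in a ball, and let $V'$ be the result of a nontrivial surgery on $P$. Then one of the following holds:
\begin{enumerate}
\item $V'$ is irreducible and has incompressible boundary;
\item $V'$ is a solid torus, and $P$ is a closed braid in $V$;
\item $V'$ is reducible, $P$ is a cable of a knot $P'\subset V$, and the surgery slope is that of the cabling annulus.
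\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
We have $S^3_r(K)=E_C\cup V'$, where $V'$ is a nontrivial surgery on $P\subset V$. We claim that $\partial V'$ is incompressible. The second case of Theorem~\ref{thm:gs} does not occur, because closed braids have nonzero winding number. In the third case $V'$ is the connected sum of a lens space with a non-integral surgery $V''$ on $P'$ \cite[Corollary~7.3]{gordon}. The knot $P'$ has winding number zero and is not contained in a ball. Since cabling slopes are integral, $V''$ must fall into the first case. This proves the claim.

The torus $\partial E_C$ is thus incompressible on both sides, and hence in $S^3_r(K)$. The curve $\lambda_C$ is nullhomologous in $E_C$. Since $w=0$, the curve $\mu_C$ is nullhomologous in $V\setminus P$, and therefore in $V'$. Now Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Cyclic branched covers}

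The following lemma is well known; compare \cite{gordon-lidman,bgh}.

\begin{lemma}\label{lem:lifted-torus}
Let $K=P(C)$ be prime, and let $\ell$ be a prime number. Then each component of the preimage of $\partial V$ in $\Sigma_\ell(K)$ is a separating incompressible torus.
\end{lemma}

\begin{proof}
Each component of the preimage of $E_C$ is an unbranched cyclic cover of $E_C$, so its boundary is a single incompressible torus. It remains to show that the preimage $\tilde V$ of $V$ has incompressible boundary.

Suppose not. The equivariant loop theorem \cite{meeks-yau} gives a compressing disk whose images under the deck group $\Z/\ell\Z$ are pairwise equal or disjoint. If its stabilizer is trivial, then it misses the branch locus and projects to a compressing disk for $\partial V$ that misses $P$. Otherwise the deck group acts on the disk, freely on its boundary, and hence as a rotation with one fixed point. In this case the quotient is a meridian disk of $V$ that meets $P$ once.

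The first case is impossible because $P$ does not lie in a ball. In the second case $P$ is the connected sum of the core of $V$ with some knot $K'$, so that $K=C\#K'$. Since $K$ is prime, $K'$ must be trivial and $P$ must be the core, which is also excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\ell$ be a prime factor of $n$, chosen not to divide $w$ if this is possible. Let $\Pi$ be the knot group of $K$, with meridian $\mu_K$. For each $d\geq2$, the group $\pi_1(\Sigma_d(K))$ is the image of $[\Pi,\Pi]$ in $\Pi/\langle\!\langle\mu_K^d\rangle\!\rangle$. Hence $\pi_1(\Sigma_n(K))$ surjects onto $\pi_1(\Sigma_\ell(K))$, and it suffices to find an irreducible representation of the latter. By Lemma~\ref{lem:lifted-torus} and Theorem~\ref{thm:main}, we need only check that some lift $T$ of $\partial V$ is trivial in $H_1(\Sigma_\ell(K);\Z)$.

Suppose that $\ell$ does not divide $w$. The curves $\mu_C$ and $\lambda_C$ have linking numbers $\pm w$ and $0$ with $K$. The preimage $T$ of $\partial V$ is therefore connected, and $H_1(T)$ has a basis consisting of the full preimage of $\mu_C$ and one lift of $\lambda_C$. The first of these bounds the preimage of a meridian disk of $V$ transverse to $P$. The second bounds a lift of a Seifert surface for $C$. Thus $H_1(T)\to H_1(\Sigma_\ell(K))$ is zero.

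Otherwise $\ell$ divides $w$, and by hypothesis $\Delta_{P(U)}(t)=1$. We use the formulas
\[
\Delta_K(t)=\Delta_{P(U)}(t)\,\Delta_C(t^w),\qquad|H_1(\Sigma_\ell(K))|=\prod_{\zeta^\ell=1}|\Delta_K(\zeta)|
\]
of Seifert and Fox \cite[Chapters~6 and~9]{lickorish}. Each factor in the product equals $|\Delta_C(1)|=1$. Hence $H_1(\Sigma_\ell(K))=0$, and the proof is complete.
\end{proof}

\end{document}
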